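\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{A corrected Conjecture C for all characters of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every finite solvable group $G$ we construct a bijection $\chi\mapsto g^G$ from the irreducible characters to the conjugacy classes such that $\chi(1)$ divides $|g^G|$ times the product of the largest character degrees of the Sylow subgroups of $C_G(g)$. So nonabelian Sylow subgroups of centralizers, which defeat Conjecture~C of Isaacs, Keller, Meierfrankenfeld and Moret\'o, are the only obstruction to it in solvable groups, even without primitivity. It follows that every character degree divides the index of a maximal abelian subgroup, and that $\chi(1)$ divides $|g^G|$ when the Sylow subgroups of $G$ are abelian. The proof rests on a noncoprime form of Glauberman's theorem on orbits of characters and classes.
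\end{abstract}

\maketitle

\paragraph{AI disclosure.}
An AI model wrote this note, and no referee has checked it.

\section*{\centering Introduction}

\begin{conjecture}[{\cite{IKMM}, Conjecture~C; \cite{Navarro}, Conjecture~8.1}]
The degree of a primitive irreducible character of a finite group divides the size of one of its conjugacy classes.
\end{conjecture}

This was recently disproved in \cite{Riad}, by a solvable group in which every element centralizes most of some extraspecial Sylow subgroup. Behind the conjecture lies a broader question: to what extent does a character degree divide a single class size? We give a sharp answer for all irreducible characters of solvable groups.

All groups are finite. For a $p$-group $P$, let $b(P)$ be its largest irreducible character degree. For any group $H$ put
\[
\beta(H)=\prod_p b(P_p),\qquad P_p\in\mathrm{Syl}_p(H).
\]
A prime divides $\beta(H)$ exactly when the corresponding Sylow subgroup is nonabelian.

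\begin{theorem}\label{thm:main}
Let $G$ be solvable. There is a bijection $\chi\mapsto g^G$ from $\Irr(G)$ to the set of conjugacy classes of $G$ such that
\[
\chi(1)\quad\text{divides}\quad |g^G|\,\beta(C_G(g)).
\]
More generally, if $G$ is $\pi$-solvable for a set of primes $\pi$, the same holds with $\chi(1)_\pi$ in place of $\chi(1)$.
\end{theorem}

\begin{corollary}
Let $G$ be solvable, and let $\chi$ correspond to $g^G$.
\begin{itemize}
\item[(a)] $\chi(1)$ divides $|G:A|$ for every abelian subgroup $A$ containing $g$. In particular, every irreducible character degree divides the index of some maximal abelian subgroup.
\item[(b)] $\chi(1)^2$ divides $|g^G|\,|G:Z(C_G(g))|$. In particular, $|C_G(g)|$ divides $(|G|/\chi(1))^2$.
\item[(c)] $\chi(1)_p$ divides $|g^G|$ for all primes $p$ such that $G$ has abelian Sylow $p$-subgroups or $p^2$ does not divide $|G|/\chi(1)$.
\item[(d)] There is $h\in C_G(g)$ such that every prime divisor of $\chi(1)$ divides $|G:C_G(g)\cap C_G(h)|$.
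\end{itemize}
\end{corollary}

Conjecture~C asserted that some centralizer order divides $|G|/\chi(1)$. By (b), squaring makes this true, and it does so for every irreducible character, with different classes for different characters. Section~\ref{sec:ex} shows that the exponent $2$ is best possible and that $\beta$ cannot be replaced by a smaller power of itself.

The force of Theorem~\ref{thm:main} is that one class serves all primes and that $\chi$ is arbitrary. For a primitive character of a solvable group, the factorization into $p$-special characters already gives $\chi(1)\mid\beta(G)$. The degree of an induced character, however, involves orbit sizes on the duals of chief factors, whereas class sizes involve orbit sizes on the chief factors themselves. In noncoprime actions these differ. We compare them by the following theorem, in a version with cosets and central characters (Lemma~\ref{lem:step}).

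\begin{theorem}\label{thm:orbits}
Let a $\pi$-solvable group $A$ act by automorphisms on a $\pi'$-group $N$. There is a bijection between the $A$-orbits on $\Irr(N)$ and the $A$-orbits on the classes of $N$ under which corresponding stabilizers have $A$-conjugate Hall $\pi$-subgroups.
\end{theorem}

When $A$ is a $\pi$-group this is Glauberman's theorem \cite[Theorem~13.24]{Isaacs}. When $\pi$ is empty it is the orbit count from Brauer's permutation lemma.

The closest earlier results on arbitrary characters treat one or two primes. Brauer's defect classes show that $\chi(1)_p$ divides a class size if $\chi$ has height zero in its $p$-block. Slattery \cite{Slattery} extended block theory to sets of primes, but for the set of all primes there is only one block. Dolfi \cite{Dolfi} for solvable groups, and Casolo and Dolfi \cite{CD} in general, proved that a product of two distinct primes dividing $\chi(1)$ divides a class size. For primitive characters of solvable groups, \cite{IKMM} shows that $\chi(1)_p$ divides the cube of a class size, and Marchi \cite{Marchi} has further results in odd order.

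Our counting extends Gallagher's count of good classes \cite{Gallagher}. The use of chains of subgroups goes back to Quillen \cite{Quillen} and Kn\"orr and Robinson \cite{KR}, and chains of $\pi$-subgroups appear in Navarro and Sambale \cite{NS}. Lemma~\ref{lem:chains} is a numerical relative of Webb's conjecture, proved by Symonds \cite{Symonds}.

We do not know whether the first assertion of Theorem~\ref{thm:main} holds for all finite groups, or whether one element can replace the pair in (d).

\section{The construction}

We use freely that in a $\pi$-solvable group the Hall $\pi$-subgroups exist, are solvable and are conjugate, and that every $\pi$-subgroup lies in one of them. We write $[x,y]=x^{-1}x^y$.

\subsection{Chains of subgroups}

Call a set $\cU$ of $\pi$-subgroups of a group $S$ \emph{closed} if it is invariant under conjugation and contains every $\pi$-subgroup that contains one of its members. For $s\in S$ put
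\[
\Lambda_\cU(s)=\sum(-1)^n,
\]
summed over all chains $B_0<\dots<B_n$ (with $n\ge0$) of members of $\cU$ normalized by $s$.

\begin{lemma}\label{lem:chains}
Let $S$ be $\pi$-solvable, let $\cU$ be closed, and let $\varepsilon$ be a linear character of $S$. Then
\[
\frac1{|S|}\sum_{s\in S}\Lambda_\cU(s)\varepsilon(s)=
\begin{cases}1&\text{if $\cU\ne\emptyset$ and $\varepsilon=1$,}\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=1$ being clear. Let $K$ be a minimal normal subgroup, and put $\bar\cU=\{BK/K:B\in\cU\}$. This is a closed set for $S/K$: if $L/K$ is a $\pi$-subgroup containing $BK/K$, then $B$ lies in a Hall $\pi$-subgroup of $L$, which belongs to $\cU$ and covers $L/K$. Also $\bar\cU$ is empty exactly when $\cU$ is.

Suppose that $K$ is a $\pi$-group. Given a chain with $K\not\le B_0$, let $i$ be the largest index with $K\not\le B_i$. Delete $B_iK$ from the chain if it occurs, and insert it after $B_i$ if it does not. This is an involution on such chains. It changes the length by one and preserves the property of being normalized by $s$. So these chains cancel, and $\Lambda_\cU(s)=\Lambda_{\bar\cU}(sK)$. If $K\le\ker\varepsilon$ we apply induction. Otherwise the sum over each coset of $K$ is zero, as required.

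Now suppose that $K$ is a $\pi'$-group. If $K\not\le\ker\varepsilon$, then $[K,S]\le K\cap\ker\varepsilon=1$. So $\Lambda_\cU$ is constant on the cosets of $K$, and again the sum is zero. Assume then that $K\le\ker\varepsilon$. Every chain in $\cU$ maps to a chain of the same length in $\bar\cU$. The chains mapping to a given chain $L_0/K<\dots<L_n/K$ in $\bar\cU$ are those of the form
\[
B\cap L_0<\dots<B\cap L_n,
\]
where $B$ is a Hall $\pi$-subgroup of $L_n$. They form one $K$-orbit. So the average number of them fixed by an element of $sK$ is $1$ if $sK$ fixes the given chain, and is $0$ otherwise. Therefore the average of $\Lambda_\cU$ over $sK$ is $\Lambda_{\bar\cU}(sK)$, and induction applies.
\end{proof}

\subsection{Matching orbits}

Let $F$ be a finite-dimensional $\mathbb{C}S$-module. A \emph{frame} is an $S$-invariant set $\Omega$ of one-dimensional subspaces whose direct sum is $F$. The stabilizer $S_\omega$ of a line $\omega\in\Omega$ acts on it by a linear character $\varepsilon_\omega$, and we call $\omega$ \emph{good} if $\varepsilon_\omega=1$. For $B\le S$, let $F_\Omega(B)$ be the sum of the lines $\omega\in\Omega$ with $B\le S_\omega$. It is a module for $N_S(B)$.

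\begin{lemma}\label{lem:frames}
Let $S$ be $\pi$-solvable, and let $\Omega$ and $\Omega'$ be frames of $F$. Suppose that $F_\Omega(B)\cong F_{\Omega'}(B)$ as $N_S(B)$-modules for every $\pi$-subgroup $B$. Then there is a bijection between the orbits of good lines in $\Omega$ and those in $\Omega'$ under which corresponding stabilizers have $S$-conjugate Hall $\pi$-subgroups.
\end{lemma}

\begin{proof}
Let $\cU$ be closed, and consider
\[
t(\cU)=\frac1{|S|}\sum_{s\in S}\ \sum_{B_0<\dots<B_n}(-1)^n\Tr\bigl(s\mid F_\Omega(B_n)\bigr),
\]
where the inner sum runs over the chains in $\cU$ normalized by $s$. By hypothesis, $t(\cU)$ does not change if $\Omega$ is replaced by $\Omega'$.

The trace in this formula is the sum of $\varepsilon_\omega(s)$ over the lines $\omega$ for which $S_\omega$ contains both $s$ and $B_n$. Let $\cU_\omega$ consist of the members of $\cU$ inside $S_\omega$. It is a closed set for $S_\omega$, and
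\[
t(\cU)=\sum_{\omega\in\Omega}\frac1{|S|}\sum_{s\in S_\omega}\Lambda_{\cU_\omega}(s)\varepsilon_\omega(s).
\]
By Lemma~\ref{lem:chains}, this is the number of orbits of good lines whose stabilizers contain a member of $\cU$.

Fix a $\pi$-subgroup $B$. Let $\cU_1$ be the set of $\pi$-subgroups containing a conjugate of $B$, and $\cU_2$ the set of those containing one properly. Then $t(\cU_1)-t(\cU_2)$ counts the orbits of good lines whose stabilizers have a Hall $\pi$-subgroup conjugate to $B$. So this number is the same for both frames.
\end{proof}

\subsection{Good elements}

Let $(G,N,\theta)$ be a character triple, that is, $N\trianglelefteq G$ and $\theta\in\Irr(N)$ is $G$-invariant. Write $C_G(xN)=\{c\in G:[x,c]\in N\}$. Following Gallagher, we call $xN\in G/N$ \emph{$\theta$-good} if $\theta$ extends to $N\langle x,c\rangle$ for every $c\in C_G(xN)$. This depends only on the class of $xN$. If $N$ is central, it means that $\theta([x,c])=1$ for every $c\in C_G(xN)$.

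The next lemma trades a character of a normal subgroup for an element of a coset of that subgroup.

\begin{lemma}\label{lem:step}
Let $G$ be $\sigma$-solvable for a set of primes $\sigma$. Let $Z\le Z(G)$ and $\lambda\in\Irr(Z)$, and let $Z\le V\trianglelefteq G$ with $V/Z$ a $\sigma'$-group. Fix $xV\in G/V$ and put
\begin{align*}
C&=C_G(xV),\\
\cA&=\{\varphi\in\Irr(V|\lambda): x\in G_\varphi\text{ and $xV$ is $\varphi$-good in }G_\varphi/V\},\\
\cB&=\{gZ: g\in xV\text{ and $gZ$ is $\lambda$-good in }G/Z\}.
\end{align*}
There is a bijection between the $C$-orbits on $\cA$ and on $\cB$ with the following property. If the orbits of $\varphi$ and $gZ$ correspond, then $C_\varphi/V$ and $C_G(gZ)V/V$ have $C$-conjugate Hall $\sigma$-subgroups.
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem, $V=L\times Z_\sigma$, where $L\trianglelefteq G$ is a $\sigma'$-group and $Z_\sigma$ is the Hall $\sigma$-subgroup of $Z$. Put $H=V\langle x\rangle$, and let $\delta$ be the characteristic function of $xV$ on $H$. Let $F$ be the space of class functions $f$ on $H$ that vanish off $xV$ and satisfy $f(yz)=f(y)\lambda(z)$ for $z\in Z$. The group $S=C/V$ acts on $F$ by $(c\cdot f)(y)=f(y^c)$. We shall apply Lemma~\ref{lem:frames} to two frames of $F$.

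(i) \emph{The frame of classes.} For $g\in xV$ we have $H=V\langle g\rangle$, so the $H$-class of $g$ is its $V$-class. The functions in $F$ supported on the preimage of the $V$-class of $gZ$ form a space of dimension at most one. It is nonzero exactly when
\begin{equation}\label{eq:line}
\lambda([g,v])=1\qquad\text{for all }v\in L\cap C_G(gZ).
\end{equation}
The nonzero spaces form a frame $\Omega$. The line belonging to $gZ$ has stabilizer $C_G(gZ)V/V$, and $c\in C_G(gZ)$ acts on it as $\lambda([g,c])$. So the good lines correspond to the $V$-classes in $\cB$.

(ii) \emph{The frame of characters.} Since $H/V$ is cyclic, an $x$-invariant $\varphi\in\Irr(V|\lambda)$ has an extension $\hat\varphi$ to $H$. The characters of $H$ over $\varphi$ are the distinct products $\kappa\hat\varphi$ with $\kappa\in\Irr(H/V)$. The function $\delta\hat\varphi$ is nonzero, because in a representation affording $\hat\varphi$ the images of the elements of $V$, and hence those of $xV$, span the full matrix algebra. The line spanned by $\delta\hat\varphi$ depends only on $\varphi$.

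As $\delta$ is a linear combination of the characters $\kappa$, this line lies in the span of $\Irr(H|\varphi)$. So the lines for different $\varphi$ are independent. An irreducible character of $H$ lying over a character of $V$ not fixed by $x$ is induced from a proper normal subgroup containing $V$, and so vanishes on $xV$. Since $F$ is spanned by the $\delta\xi$ with $\xi\in\Irr(H|\lambda)$, our lines form a frame $\Omega'$.

The line of $\varphi$ has stabilizer $C_\varphi/V$. If $c\in C_\varphi$, then $c\cdot\hat\varphi=\kappa\hat\varphi$ for some $\kappa$, and $c$ acts on the line as $\kappa(x)$. This scalar is $1$ exactly when $c$ fixes $\hat\varphi$. Since $c$ fixes each member of $\Irr(H/V)$ and $H\langle c\rangle/H$ is cyclic, that happens exactly when $\varphi$ extends to $H\langle c\rangle$. So the good lines of $\Omega'$ correspond to the members of $\cA$.

(iii) \emph{Passing to a normalizer.} A $\sigma$-subgroup of $S$ has the form $\bar B=BV/V$, where $B$ is a Hall $\sigma$-subgroup of its preimage. Then $B\cap V=Z_\sigma$. Put $M=N_C(B)$. The Frattini argument gives $N_S(\bar B)=MV/V$. Since $xV$ centralizes $\bar B$, we may choose the representative $x$ in $M$. Put
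\[
V^*=M\cap V=C_L(B)\times Z_\sigma,\qquad H^*=M\cap H=V^*\langle x\rangle.
\]
Define $F^*$ and $\delta^*$ from $H^*$ and the coset $xV^*=M\cap xV$, just as $F$ and $\delta$ were defined. By Lemma~\ref{lem:frames}, it suffices to prove that $F_\Omega(\bar B)$ and $F_{\Omega'}(\bar B)$ are both isomorphic to $F^*$ as $M$-modules.

(iv) \emph{The classes fixed by $B$.} Let $g\in xV$. If $g\in M$, then $[g,B]\le B\cap V\le Z$. Conversely, if $[g,B]\le Z$, then $g$ normalizes $BZ$ and hence its unique Hall $\sigma$-subgroup $B$. So the fixed points of $B$ on $xV/Z$ are the elements of $xV^*/Z$. By Glauberman's lemma \cite[13.8 and 13.9]{Isaacs}, intersection with $xV^*/Z$ is a bijection from the $B$-invariant $V$-classes in $xV/Z$ to the $V^*$-classes in $xV^*/Z$.

For $g\in xV^*$ put $K=L\cap C_G(gZ)$. The map $v\mapsto\lambda([g,v])$ is a $B$-invariant linear character of $K$. By coprime action $K=[K,B]C_K(B)$, so this character is trivial exactly when it is trivial on $C_K(B)$. Thus \eqref{eq:line} is equivalent to its analogue for $V^*$. It follows that restriction to $H^*$ is an isomorphism of $M$-modules from $F_\Omega(\bar B)$ onto $F^*$.

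(v) \emph{A correspondence of characters.} The group $H/L$ is abelian, being a central extension of a cyclic group. So $H$ has a normal Hall $\sigma'$-subgroup $H_0$. Put $H_0^*=M\cap H_0=C_{H_0}(B)$. Since $H=LH^*$, we may identify $H/H_0$ with $H^*/H_0^*$, and $H/V$ with $H^*/V^*$.

Let $\alpha\mapsto\alpha^*$ be the Glauberman correspondence from the $B$-invariant members of $\Irr(H_0)$ onto $\Irr(H_0^*)$ \cite[Theorem~13.1]{Isaacs}. The character $\alpha^*$ is a constituent of the restriction of $\alpha$. The correspondence commutes with the action of $M$ and with multiplication by $B$-invariant linear characters. (For an operator $r$-group, $\alpha^*$ is the unique constituent of multiplicity prime to $r$, and these facts are immediate. In general the correspondence is a composite of such maps along a characteristic series of $B$.) In particular, $\alpha$ is $H$-invariant if and only if $\alpha^*$ is $H^*$-invariant.

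An $H$-invariant $\alpha$ has a unique extension $\tilde\alpha$ to $H$ whose determinant has $\sigma'$-order \cite[Corollary~8.16]{Isaacs}. As $\alpha(1)$ is a $\sigma'$-number, $Z_\sigma\le\ker\tilde\alpha$. We use the same notation in $H^*$. Put
\begin{align*}
X&=\{\xi\in\Irr(H|\lambda):\xi_{H_0}\text{ is irreducible and $B$-invariant}\},\\
X^*&=\{\xi\in\Irr(H^*|\lambda):\xi_{H_0^*}\text{ is irreducible}\}.
\end{align*}
By Gallagher's theorem \cite[Corollary~6.17]{Isaacs}, each member of $X$ is uniquely $\tilde\alpha\nu$ with $\nu\in\Irr(H/H_0)$, and similarly for $X^*$. The characters $\tilde\alpha\nu$ and $\widetilde{\alpha^*}\nu$ lie over the same character of $Z$. Hence
\[
\tilde\alpha\nu\longmapsto\widetilde{\alpha^*}\nu
\]
is an $M$-equivariant bijection $X\to X^*$. It commutes with multiplication by each $\kappa\in\Irr(H/V)$. Indeed, if $\kappa$ has $\sigma$-order it is absorbed into $\nu$, and if it has $\sigma'$-order then $\kappa\tilde\alpha$ is the canonical extension of $\kappa_{H_0}\alpha$.

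(vi) \emph{The characters fixed by $B$.} The functions $\delta$ and $\delta^*$ are the same linear combination of the characters $\kappa$. So (v) gives an isomorphism of $M$-modules $\delta\cdot\mathbb{C}X\cong\delta^*\cdot\mathbb{C}X^*$. Every extension to $H^*$ of a member of $\Irr(V^*|\lambda)$ lies in $X^*$, so $\delta^*\cdot\mathbb{C}X^*=F^*$ by the argument of (ii).

If $\xi\in X$ and $\delta\xi\ne0$, then $\xi_V$ is irreducible and $B$-invariant, so $\delta\xi\in F_{\Omega'}(\bar B)$. Conversely, let $\varphi\in\Irr(V|\lambda)$ be fixed by $x$ and by $B$. The extensions of $\varphi_L$ to $H_0$ are permuted regularly by the $\sigma'$-group $\Irr(H_0/L)$. The group $B$ acts trivially on $\Irr(H_0/L)$, since $[H_0,B]\le H_0\cap V=L$. By Glauberman's lemma $B$ fixes one extension, and hence all of them. So $\hat\varphi\in X$. Thus $\delta\cdot\mathbb{C}X=F_{\Omega'}(\bar B)$, which completes the proof.
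\end{proof}

Theorem~\ref{thm:orbits} is the case $G=N\rtimes A$, $V=N$, $Z=1$, $x=1$ and $\sigma=\pi$. Here $\cA=\Irr(N)$ and $\cB=N$.

\subsection{The bijection}\label{sec:bij}

Let $(G,N,\theta)$ be a character triple with $G/N$ $\pi$-solvable. We define, by induction on $|G:N|$, a bijection from $\Irr(G|\theta)$ to the set of $\theta$-good classes of $G/N$. If $G=N$, both sets have one element.

Let $G>N$. Isomorphisms of character triples preserve extendibility, and hence goodness. By \cite[Theorem~11.28]{Isaacs} we may therefore pass to an isomorphic triple $(G,Z,\lambda)$ with $Z$ central. Choose a chief factor $V/Z$ of $G$, and let $\sigma$ be the set of primes in $\pi$ that do not divide $|V:Z|$. Then $G$ is $\sigma$-solvable and $V/Z$ is a $\sigma'$-group.

Take one $\varphi$ from each $G$-orbit on $\Irr(V|\lambda)$. Each $\chi\in\Irr(G|\lambda)$ is $\psi^G$ for a unique such $\varphi$ and a unique $\psi\in\Irr(G_\varphi|\varphi)$. The bijection for the triple $(G_\varphi,V,\varphi)$ sends $\psi$ to the class of a $\varphi$-good element $xV$. This identifies $\Irr(G|\lambda)$ with the set of $G$-orbits of pairs $(\varphi,xV)$ in which $\varphi\in\Irr(V|\lambda)$ and $xV$ is $\varphi$-good in $G_\varphi/V$.

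Now take one $xV$ from each class of $G/V$, and use the notation of Lemma~\ref{lem:step}. The orbits of pairs whose second entry is conjugate to $xV$ correspond to the $C$-orbits on $\cA$. The $\lambda$-good classes of $G/Z$ that map onto the class of $xV$ correspond to the $C$-orbits on $\cB$. Lemma~\ref{lem:step} matches these two sets, and our bijection is the composite
\[
\chi\longmapsto(\varphi,xV)\longmapsto gZ.
\]

\section{Two claims}

For a character triple $(G,N,\theta)$ and a $p$-subgroup $D/N$ of $G/N$, put
\[
e_\theta(D)=\min\left\{\frac{|D:N|\,\theta(1)}{\zeta(1)}:\zeta\in\Irr(D|\theta)\right\}.
\]
By \cite[Corollary~11.29]{Isaacs} this is an integer and a power of $p$. It is preserved by $G$-conjugation and by isomorphisms of character triples. If $N\le D\le R$ and $R/N$ is a $p$-group, then
\begin{equation}\label{eq:mono}
e_\theta(D)\le e_\theta(R),
\end{equation}
because $\eta(1)\le|R:D|\,\zeta(1)$ whenever $\eta\in\Irr(R)$ lies over $\zeta\in\Irr(D)$.

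\begin{claim}\label{cl:div}
Suppose that the bijection of Section~\ref{sec:bij} sends $\chi$ to the class of $gN$. Let $p\in\pi$, and let $D/N$ be a $p$-subgroup of $C_{G/N}(gN)$. Then $e_\theta(D)$ divides $|G:N|\,\theta(1)/\chi(1)$.
\end{claim}

\begin{proof}
We use induction on $|G:N|$, the case $G=N$ being trivial. The assertion is invariant under isomorphisms of triples, so we work in $(G,Z,\lambda)$ with the notation of Section~\ref{sec:bij}. After conjugating, we may assume that $\chi=\psi^G$ corresponds to the pair $(\varphi,xV)$ and that $g\in xV$. Then $D\le C$. Put $R=DV$.

(i) Let $m=|G_\varphi:V|\,\varphi(1)/\psi(1)$. Then
\begin{equation}\label{eq:cod}
\frac{|G:Z|}{\chi(1)}=\frac{|G_\varphi:Z|}{\psi(1)}=\frac{|V:Z|}{\varphi(1)}\cdot m,
\end{equation}
and both factors on the right are integers. The centralizer of $xV$ in $G_\varphi/V$ is $C_\varphi/V$. By induction, $e_\varphi(U)$ divides $m$ for every $p$-subgroup $U/V$ of $C_\varphi/V$.

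(ii) Suppose that $p\in\sigma$. Then $R/V$ is a $\sigma$-subgroup of $C_G(gZ)V/V$. By Lemma~\ref{lem:step}, after replacing $g$ and $D$ by $C$-conjugates we have $R\le C_\varphi$. So $e_\varphi(R)$ divides $m$.

Write $V=Y\times Z_p$ with $Y$ a $p'$-group, and accordingly $\varphi=\varphi_Y\times\lambda_p$. Write $D=P\times Z_{p'}$ with $P$ a $p$-group, so that $R=Y\rtimes P$. By \cite[Corollary~8.16]{Isaacs}, applied in $R/Z_p$, the character $\varphi_Y$ has an extension $\gamma$ to $R$ with $Z_p\le\ker\gamma$. By Gallagher's theorem, every $\zeta\in\Irr(R|\varphi)$ is $\gamma\eta$ for some $\eta\in\Irr(R/Y)=\Irr(P)$ lying over $\lambda_p$. Then $\eta\times\lambda_{p'}\in\Irr(D|\lambda)$ has degree $\zeta(1)/\varphi(1)$. As $|D:Z|=|R:V|$, we obtain $e_\lambda(D)\le e_\varphi(R)$. Both are powers of $p$, so $e_\lambda(D)$ divides $m$, and hence divides \eqref{eq:cod}.

(iii) Suppose that $p\notin\sigma$. Then $p$ divides the order of the chief factor $V/Z$. Since $G$ is $\pi$-solvable, $V/Z$ is a $p$-group, and so is $R/Z$. Choose $\zeta\in\Irr(R_\varphi|\varphi)$ attaining $e_\varphi(R_\varphi)$. By the Clifford correspondence $\zeta^R$ is irreducible, so \eqref{eq:mono} gives
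\[
e_\lambda(D)\le e_\lambda(R)\le\frac{|R:Z|}{\zeta^R(1)}=\frac{|V:Z|}{\varphi(1)}\cdot e_\varphi(R_\varphi).
\]
All these numbers are powers of $p$. Since $R_\varphi\le C_\varphi$, the last of them divides \eqref{eq:cod}, by (i).
\end{proof}

Take $N=1$, so that every class is good, and let $P\in\mathrm{Syl}_p(C_G(g))$ with $p\in\pi$. Claim~\ref{cl:div} says that $|P|/b(P)$ divides $|G|/\chi(1)$. Equivalently, $\chi(1)_p$ divides $|g^G|_p\,b(P)$. This holds for every $p\in\pi$ with the same $g$, and Theorem~\ref{thm:main} follows.

\begin{claim}\label{cl:cor}
If $\chi(1)$ divides $|g^G|\,\beta(C_G(g))$, then statements (a)--(d) of the Corollary hold.
\end{claim}

\begin{proof}
Put $C=C_G(g)$, and for a prime $p$ let $P\in\mathrm{Syl}_p(C)$.

(i) An abelian subgroup $A$ containing $g$ lies in $C$, and we may take $P$ to contain its Sylow $p$-subgroup $A_p$. Then $b(P)\le|P:A_p|$. Hence $\beta(C)$ divides $|C:A|$, which gives (a).

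(ii) We have $b(P)^2\le|P:Z(P)|\le|C:Z(C)|_p$. So $\chi(1)^2$ divides
\[
|g^G|^2\,|C:Z(C)|=|g^G|\,|G:Z(C)|,
\]
and this divides $|G|^2/|C|$. That is (b).

(iii) For (c) it is enough to show that $P$ is abelian. If it is not, then $G$ has nonabelian Sylow $p$-subgroups. Moreover $|G|/\chi(1)$ is divisible by $|P|/b(P)\ge b(P)\,|Z(P)|\ge p^2$. So $p$ satisfies neither hypothesis of (c).

(iv) For (d) we use a standard count (compare \cite{Casolo}). If $P$ is nonabelian, the proportion of elements of $C$ that centralize a conjugate of $P$ in $C$ is at most
\[
\frac1{|N_C(P):C_C(P)|}\le\frac1{|P:Z(P)|}\le\frac1{p^2}.
\]
As $\sum_p p^{-2}<1$, there is $h\in C$ such that $|h^C|$ is divisible by every prime dividing $\beta(C)$. Finally, $|G:C\cap C_G(h)|=|g^G|\,|h^C|$.
\end{proof}

\section{Two examples}\label{sec:ex}

\subsection{The correction factor is sharp}

We let the prime $5$ in the construction of \cite{Riad} vary. Let $\ell=2m+1\ge5$ be a prime. By Dirichlet's theorem, choose distinct odd primes $p_0,\dots,p_\ell$ that are primitive roots modulo $\ell$.

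For $p=p_j$, the field $\F_{p^{2m}}$ carries the symplectic $\F_p$-form $\Tr(\gamma uv^{p^m})$, where $\gamma\ne0$ and $\gamma^{p^m}=-\gamma$. A primitive $\ell$-th root of unity preserves this form, because $\ell$ divides $p^m+1$. It acts irreducibly, because it generates the field. So the extraspecial group $E_j$ of order $p_j^{2m+1}$ and exponent $p_j$ has an automorphism of order $\ell$ that is trivial on $Z(E_j)$ and irreducible on $E_j/Z(E_j)$.

Let $K_0,\dots,K_\ell$ be the subgroups of order $\ell$ of $A=C_\ell\times C_\ell$. Let $A/K_j$ act on $E_j$ by this automorphism, and put
\[
G=(E_0\times\dots\times E_\ell)\rtimes A.
\]
A product of nonlinear irreducible characters of the $E_j$ is $A$-invariant. It extends to $\chi\in\Irr(G)$ of degree $\prod_jp_j^m$.

The character $\chi$ is primitive. Indeed, suppose that it is induced from $H$. Then $|G:H|$ divides $\chi(1)$, so we may assume that $A\le H$. Also $H$ contains each central subgroup $Z(E_j)$. Thus $(H\cap E_j)/Z(E_j)$ is an $A$-submodule of $E_j/Z(E_j)$ of index at most $p_j^m$. So $E_j\le H$ for all $j$, and $H=G$.

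Let $g\in G$. Its image in $A$ lies in some $K_j$, so $g$ induces an inner automorphism on the normal Sylow subgroup $E_j$. Put $p=p_j$. The Sylow $p$-subgroup of $C_G(g)$ is either $E_j$, or the direct product of $C_p$ with an extraspecial group of order $p^{2m-1}$. In both cases
\[
\bigl(|g^G|\,\beta(C_G(g))\bigr)_p=p^m=\chi(1)_p,\qquad \beta(C_G(g))_p\ge p^{m-1}.
\]
So, whichever $g$ is chosen, there is a prime at which the whole of $\beta$ is needed. Moreover $|C_G(g)|_p\ge p^{2m}$, while $(|G|/\chi(1))_p=p^{m+1}$. As $2m/(m+1)\to2$, no real exponent $c<2$ guarantees an element $g$ with $|C_G(g)|_p\le(|G|/\chi(1))_p^{\,c}$ for all $p$, even for primitive characters.

\subsection{The matching of orbits needs its hypothesis}

Let $q\ge4$ be a power of $2$, and let $\pi$ be the set of odd primes. Let $A=\mathrm{GL}_2(q)$ act by substitution on the additive group $N$ of quadratic forms $ax^2+bxy+cy^2$ over $\F_q$. Every form is equivalent to $0$, to $x^2$, to $xy$, or to the norm form of $\F_{q^2}$. So every stabilizer has order divisible by $q-1$ or $q+1$.

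Now let $\mu\in\Irr(N)$ be given by $(-1)^{\Tr(a+c)}$, where $\Tr$ is the trace to $\F_2$. A substitution $x\mapsto rx+sy$, $y\mapsto tx+uy$ replaces $a+c$ by
\[
a(r+s)^2+b(rt+su)+c(t+u)^2.
\]
It therefore fixes $\mu$ exactly when $r+s=t+u=1$ and $rt+su=0$, that is, when $s=t$ and $r=u=1+t$. So $A_\mu$ has order $q$ and a trivial Hall $\pi$-subgroup, unlike the stabilizer of any element of $N$.

Thus Theorem~\ref{thm:orbits} fails if the hypothesis on $A$ is dropped. An extension of Theorem~\ref{thm:main} to all finite groups would need a new argument even at the abelian chief factors.

\end{document}
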